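\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem*{IntroTheorem}{Theorem}
\newtheorem*{Conjecture}{Generalized Fermat conjecture}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[The generalized Fermat conjecture]%
{A counterexample to \\
the generalized Fermat conjecture \\
over a finitely generated field}
\author{Claude}
\date{Autonomous unpublished manuscript}
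\keywords{canonical height, polarized endomorphism,
finitely generated field, generalized Fermat conjecture}
\subjclass[2020]{Primary 37P55, 37P30, 14G05; Secondary 11G50, 11G10}

\maketitle

\section*{Introduction}
In \cite{MoFermat}, A. Moriwaki proposed a dynamical form of Fermat's last
theorem, stated by means of canonical heights over a finitely generated field.
We show that this conjecture fails over every finitely generated field of
characteristic zero, even on a smooth variety.
We also prove it for all smooth varieties of non-negative Kodaira dimension.

Fix a field $K$ finitely generated over $\QQ$, a geometrically integral
projective variety $X$ over $K$, and an ample line bundle $L$ on $X$.
By a {\em system polarized by $L$} we mean a sequence
$\FF = \{ f_N \}_{N \geq 2}$ of pairwise commuting $K$-endomorphisms of $X$
such that
\[
 f_N^*(L) \simeq L^{\otimes d_N}, \qquad d_N \geq 2, \qquad
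 \lim_{N \to \infty} d_N = \infty.
\]
The system is {\em additive} if $f_N \circ f_M = f_{N+M}$ for all $N, M$, and
{\em multiplicative} if $f_N \circ f_M = f_{NM}$ for all $N, M$.
Every polarized system has a canonical height $h_{\FF}$ on $X(K)$
(cf. \S\ref{sec:prelim}), of which we need only three properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$h_{\FF}$ is non-negative.

\item
$h_{\FF} \circ f_N = d_N h_{\FF}$ for every $N$.

\item
$\{ x \in X(K) \mid h_{\FF}(x) \leq C \}$ is finite for every real number $C$.
\end{enumerate}
For an equidimensional closed subscheme $Y$ of $X$, put $Y_N = f_N^{-1}(Y)$.
One says that $Y_N$ has {\em Fermat's property} if $h_{\FF}$ vanishes
on $Y_N(K)$.

\begin{Conjecture}[\cite{MoFermat}]
If $Y_N(K)$ is finite for all sufficiently large $N$, then
$Y_N$ has Fermat's property for all sufficiently large $N$.
\end{Conjecture}

The model case is the multiplicative system of power maps on $\PP^2$ and
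the line $x + y = z$, for which $Y_N$ is the Fermat curve.
Over $\QQ$ this case follows from the theorem of Wiles \cite{Wiles}.
In \cite{MoFermat} the conjecture is verified when $Y(K)$ is finite and when
$\FF$ is additive. For multiplicative systems, its conclusion is obtained
there for a set of $N$ of density one, as Granville \cite{Gr} and
Heath-Brown \cite{HB} had done for the Fermat curve.
Our main theorem says that a multiplicative system can nevertheless fail at
every prime exponent, or at any prescribed set of primes.

\begin{IntroTheorem}[cf. Theorem~\ref{thm:counterexample}]
Let $K$ be any finitely generated field over $\QQ$, and $S$ any set of prime
numbers. There are a smooth geometrically integral projective fourfold $X$ over
$K$, a multiplicative polarized system $\FF$ on $X$, and a curve
$Y \simeq \PP^1_K$ in $X$ with the following properties.
\begin{enumerate}
\item
$Y_N(K)$ is finite for every $N \geq 2$.

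\item
If $N \notin S$, then $Y_N(K)$ is empty.

\item
If $N \in S$, then $Y_N(K)$ is not empty, and $h_{\FF}$ is positive
at each of its points.
\end{enumerate}
In particular, the generalized Fermat conjecture is false over $K$.
\end{IntroTheorem}

The variety $X$ is a quotient of $\PP^1 \times \PP^1 \times A$ by a free
involution, where $A$ is the square of an elliptic curve.
A $2$-descent on $A$ shows that no point of $Y_N(K)$ lifts to a rational point
of the double cover. A $p$-adic argument then confines $Y_N(K)$ to finitely
many points, which lie over the critical points of a quadratic map of $\PP^1$.
These critical points have infinite orbits, so the heights are positive.

Our $X$ has Kodaira dimension $-\infty$.
The second result shows that this is unavoidable for a smooth counterexample.
It rests on Faltings' theorem on subvarieties of abelian varieties \cite{Fal}.

\begin{IntroTheorem}[cf. Theorem~\ref{thm:kodaira}]
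Suppose that $X$ is smooth and has non-negative Kodaira dimension.
Then, for all sufficiently large $N$, either $Y_N(K)$ is infinite or
$Y_N$ has Fermat's property.
In particular, the generalized Fermat conjecture holds on $X$.
\end{IntroTheorem}

Neither theorem decides the special case of the Fermat curve over an arbitrary
number field. Two weaker forms of the conjecture, which our example
does not refute, are stated in Remark~\ref{rem:variants}.

\section{Preliminaries}
\label{sec:prelim}
Throughout the paper, $K$ is finitely generated over $\QQ$ and
$\Kbar$ is an algebraic closure of $K$.
In this section, $X$, $L$, $\FF$ and $Y$ are as in the Introduction.
Each $f_N$ is finite and surjective, because $f_N^*(L)$ is ample.
We begin with the known results on which we rely.

\medskip
$\bullet$ {\bf canonical height}:
Choose a big polarization of $K$ in the sense of \cite{MoArht}, and let $h_L$ be
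a height function attached to it and to $L$.
By \cite[\S 3.2 and \S 4.2]{MoCan}, the limit
\[
 h_{\FF}(x) = \lim_{n \to \infty} d_N^{-n} h_L(f_N^n(x))
\]
exists, is non-negative, and differs from $h_L$ by a bounded function.
It is independent of $N$ because the $f_N$ commute.
This gives (a) and (b), and Northcott's theorem \cite[Theorem~4.3]{MoArht}
gives (c). Since we use nothing but (a), (b) and (c), our results are equally
valid for the height coming from any proper adelic structure of $K$
with Northcott's property.

\medskip
$\bullet$ {\bf Faltings' theorem} \cite{Fal}:
If $Z$ is a closed subscheme of an abelian variety $V$ over $K$, then $Z(K)$ is
a finite union of cosets of subgroups of $V(K)$.
Here one uses that $V(K)$ is finitely generated \cite{LN}.

\medskip
$\bullet$ {\bf the Serre--Lang theorem} \cite[\S 18]{Mum}:
Let $W$ be a geometrically connected finite \'etale cover of an abelian variety,
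with a rational point $w$ above the origin. Then $W$ is an abelian variety with
origin $w$, and the covering map is an isogeny.

\medskip
$\bullet$ {\bf Cassels' embedding theorem} \cite{Cas}:
A finitely generated field of characteristic zero embeds into $\QQ_p$
for infinitely many primes $p$.

\begin{Lemma}
\label{lem:gap}
\begin{enumerate}
\item
If $x \in X(K)$ has an infinite orbit under some $f_N$, then $h_{\FF}(x) > 0$.

\item
Let $\Sigma$ be a finite subset of $X(K)$. For all sufficiently large $N$,
every $x \in X(K)$ with $f_N(x) \in \Sigma$ satisfies $h_{\FF}(x) = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $h_{\FF}(x) = 0$, then $h_{\FF}$ vanishes on the orbit of $x$ by (b),
so the orbit is finite by (c).

(2) By (a) and (c), there is $\delta > 0$ such that every non-zero value of
$h_{\FF}$ on $X(K)$ is at least $\delta$.
Let $C$ be an upper bound for $h_{\FF}$ on $\Sigma$.
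If $f_N(x) \in \Sigma$, then $h_{\FF}(x) \leq C/d_N$ by (b), and
this is less than $\delta$ for large $N$.
\end{proof}

The next proposition extends the additive case of \cite{MoFermat}.
It also imposes a first restriction on any counterexample.

\begin{Proposition}
\label{prop:fin:gen}
Suppose that there are pairwise commuting $K$-endomorphisms $u_1, \ldots, u_r$
of $X$ such that every $f_N$ is a composite of them.
Then the generalized Fermat conjecture holds for $\FF$.
\end{Proposition}

\begin{proof}
Assume that $Y_N(K)$ is finite for $N \geq N_0$, and write
$f_N = u_1^{e_1(N)} \circ \cdots \circ u_r^{e_r(N)}$.
By Dickson's lemma, there is a finite set $I$ of indices $\geq N_0$ with the
following property: for each $N \geq N_0$, some $M \in I$ satisfies
$e_j(M) \leq e_j(N)$ for all $j$.
For such a pair, $f_N = f_M \circ u$ with a $K$-endomorphism $u$, and
$u$ maps $Y_N(K)$ into $Y_M(K)$.
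Hence $f_N(Y_N(K))$ lies in the finite set $\bigcup_{M \in I} f_M(Y_M(K))$,
and (2) of Lemma~\ref{lem:gap} applies.
\end{proof}

\section{Varieties of non-negative Kodaira dimension}
In this section, $X$ is a smooth geometrically integral projective variety
over $K$. We need the following form of the descent of Chevalley and Weil.

\begin{Lemma}
\label{lem:descent}
Suppose that $X_{\Kbar}$ has a finite \'etale cover which is an abelian variety.
Then there are finitely many abelian varieties $V_i$ over $K$ and finite \'etale
$K$-morphisms $q_i : V_i \to X$ such that $X(K) = \bigcup_i q_i(V_i(K))$.
\end{Lemma}

\begin{proof}
The given cover is defined over a finite extension of $K$, and so it yields
a connected finite \'etale cover of $X$.
Let $V \to X$ be its Galois closure, with group $G$.
By the Serre--Lang theorem, every connected component of $V \times_K \Kbar$
is isomorphic to an abelian variety.

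Choose a regular finitely generated $\ZZ$-algebra $R$ with fraction field $K$
such that $V \to X$ extends to a $G$-torsor over a projective $R$-scheme.
A point $x \in X(K)$ extends to a section of this scheme outside a closed subset
of $\Spec(R)$ of codimension at least two.
By purity of the branch locus, the $G$-torsor $V_x$ over $K$ therefore extends
to $\Spec(R)$. The fundamental group of a connected flat scheme of finite type
over $\ZZ$ has only finitely many open subgroups of each index \cite{HH}.
Consequently, the torsors $V_x$ fall into finitely many classes
$\chi \in H^1(K, G)$.

For each of these classes, let $V^{\chi} \to X$ be the twist of $V \to X$
by $\chi$. It is finite \'etale and becomes isomorphic to $V \to X$ over
$\Kbar$. Moreover, it has a $K$-point above every $x \in X(K)$ for which $V_x$
has class $\chi$.
Take as the $V_i$ those connected components of the $V^{\chi}$ which have
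a $K$-point. They are geometrically connected, and hence are abelian
varieties over $K$ once an origin is chosen.
\end{proof}

\begin{Theorem}
\label{thm:kodaira}
Suppose that $X$ has non-negative Kodaira dimension.
Let $\FF$ be a polarized system on $X$, and $Y$ a closed subscheme of $X$.
Then, for all sufficiently large $N$, either $Y_N(K)$ is infinite or
$h_{\FF}$ vanishes on $Y_N(K)$.
\end{Theorem}

\begin{proof}
Over an algebraically closed field of characteristic zero, a smooth projective
variety of non-negative Kodaira dimension with a polarized endomorphism is
the quotient of an abelian variety by a finite group acting freely
\cite[Theorem~4.2]{Fak}.
Thus Lemma~\ref{lem:descent} provides covers $q_i : V_i \to X$.
Moreover, the canonical bundle of $X$ is numerically trivial.
The ramification divisor of $f_N$ is then effective and numerically trivial,
so it is zero and $f_N$ is \'etale.

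Using Faltings' theorem, write each $q_i^{-1}(Y)(K)$ as a finite union of
cosets of subgroups of $V_i(K)$.
Let $\Sigma \subseteq Y(K)$ be the union of the images of those cosets which are
finite. This is a finite set independent of $N$.
By (2) of Lemma~\ref{lem:gap}, the theorem is reduced to the following claim.

\begin{Claim}
If $x \in Y_N(K)$ and $f_N(x) \notin \Sigma$, then $Y_N(K)$ is infinite.
\end{Claim}

By the definition of $\Sigma$, we can find an index $i$, a point $v \in V_i(K)$
and an infinite subgroup $\Gamma$ of $V_i(K)$ with
\[
 q_i(v) = f_N(x) \qquad\text{and}\qquad q_i(v + \Gamma) \subseteq Y(K).
\]
In the fiber product of $f_N$ and $q_i$, let $W$ be the connected component
containing the $K$-point $(x, v)$. We obtain a commutative diagram of finite
\'etale morphisms
\[
\begin{CD}
W @>{\rho}>> V_i \\
@V{\pi}VV @VV{q_i}V \\
X @>{f_N}>> X.
\end{CD}
\]
Having a $K$-point, $W$ is geometrically connected.
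By the Serre--Lang theorem, it is an abelian variety with origin $(x, v)$, and
$w \mapsto \rho(w) - v$ is an isogeny over $K$.
If $n$ is the degree of this isogeny, then multiplication by $n$ on $V_i$
factors through it. Hence $\rho(W(K))$ contains the infinite set $v + n\Gamma$.
Every $w \in W(K)$ above this set satisfies
$f_N(\pi(w)) = q_i(\rho(w)) \in Y(K)$.
Since $\pi$ is finite, this produces infinitely many points of $Y_N(K)$.
\end{proof}

\section{Endomorphisms of an abelian surface and of the projective line}
Here we prepare the two factors from which the counterexample is built.

\subsection{An abelian surface}
The endomorphisms $\alpha$ and $\beta$ below generate the two prime ideals
above $2$ in the ring $\ZZ[(1+\sqrt{-7})/2]$. This ring acts on the square of any
elliptic curve by integer matrices, so no complex multiplication is required.

\begin{Proposition}
\label{prop:surface}
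There are an abelian surface $A$ over $K$, an ample line bundle $M$ on $A$,
commuting $K$-isogenies $\alpha, \beta : A \to A$, points $\tau, z \in A(K)$ and
$Q \in A(\Kbar)$, and a finite extension $K_1$ of $K$ in $\Kbar$ with the
following properties.
\begin{enumerate}
\item
$\alpha^*(M) \simeq \beta^*(M) \simeq M^{\otimes 2}$.

\item
$\tau$ has order two, $\alpha(\tau) = \tau$, $\beta(\tau) = 0$, and
$\alpha(z) = z$.

\item
$\beta(Q) = z$, and the orbit of $Q$ under $\Gal(\Kbar/K)$ is
$\{ Q, Q + \tau \}$.

\item
If $R \in A(\Kbar)$ and $\beta(R) \in \{ z, z + \tau \}$, then
$R \in A(K_1)$ and $R \notin A(K)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The algebraic closure of $\QQ$ in $K$ is a number field.
Take two distinct primes $\ell$ and $\ell'$ unramified in it, and an integer $D$
with
\[
 D \equiv \ell \pmod{\ell^2} \qquad\text{and}\qquad
 D \equiv 1 + \ell' \pmod{{\ell'}^2}.
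\]
Then none of $D$, $-D$ and $D - 1$ is a square in $K$.
Consider the elliptic curve
\[
 E : y^2 = x(x+1)(x+D).
\]
If $e_1, e_2, e_3$ are the roots of the cubic, in any order, then $(e_1, 0)$
belongs to $2E(K)$ if and only if $e_1 - e_2$ and $e_1 - e_3$ are both squares
in $K$ \cite[Theorem~4.2]{Knapp}.
For $e_1 = 0$, $-1$ and $-D$, one of these differences is $D$, $D - 1$ and $-D$
respectively. Therefore $E(K)$ has no point of order four.

The point $P = (\sqrt{D}, \sqrt{D} + D)$ lies on $E$.
The duplication formula
\[
 x(2P) = \frac{(x(P)^2 - D)^2}{4y(P)^2}
\]
gives $2P = T$, where $T = (0, 0)$.
Let $P'$ be the conjugate of $P$ over $K$, and put $U = P' - P$.
Since $2P' = T$ and $P' \neq P$, the point $U$ has order two. In particular,
it is $K$-rational.
Also $U \neq T$, because $P + T = -P$ has the same $x$-coordinate as $P$,
whereas $P'$ does not. Thus $T$, $U$ and $T + U$ are the three points of order
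two.

Now set $A = E \times E$, $K_1 = K(E[4])$, and
\begin{gather*}
 \alpha(R_1, R_2) = (2R_2, -R_1 - R_2), \qquad
 \beta(R_1, R_2) = (R_1 + 2R_2, -R_1), \\
 \tau = (0, U), \qquad z = (0, T), \qquad Q = (T, P).
\end{gather*}
We have $\beta = \alpha + 1$ and $\alpha\beta = -2$, so $\alpha$ and $\beta$ are
commuting isogenies.

\medskip
(1) Let $H$ be the line bundle on $E$ defined by the origin, and
$p_1, p_2 : A \to E$ the projections. Put $H_i = p_i^*(H)$ and
$B = (p_1 + p_2)^*(H) \otimes H_1^{-1} \otimes H_2^{-1}$.
As $H$ is symmetric, the theorem of the cube gives
\[
 (mp_1 + np_2)^*(H) \simeq
 H_1^{\otimes m^2} \otimes B^{\otimes mn} \otimes H_2^{\otimes n^2}
 \qquad (m, n \in \ZZ).
\]
Hence the isomorphism class of $\bigotimes_j (m_j p_1 + n_j p_2)^*(H)$
depends only on the quadratic form $\sum_j (m_j u + n_j v)^2$.
Define
\[
 M = H_1 \otimes (p_1 + p_2)^*(H) \otimes H_2^{\otimes 3}.
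\]
It is ample, being the product of the ample bundle
$H_1 \otimes H_2^{\otimes 3}$ and a nef one. Its quadratic form is
$u^2 + (u+v)^2 + 3v^2 = 2u^2 + 2uv + 4v^2$.
The forms of $\alpha^*(M)$ and $\beta^*(M)$ are
\[
 (2v)^2 + (v-u)^2 + 3(u+v)^2 \qquad\text{and}\qquad
 (u+2v)^2 + (2v)^2 + 3u^2.
\]
Both are equal to $4u^2 + 4uv + 8v^2$, which is the form of $M^{\otimes 2}$.

\medskip
(2) and (3) follow by substitution, using $2T = 2U = 0$, $2P = T$ and
$P' = P + U$.

\medskip
(4) Write $R = (R_1, R_2)$. Then $\beta(R) = (0, T')$, where $T'$ is $T$ or
$T + U$. In either case $T'$ has order two, and we find $R_1 = T'$ and
$2R_2 = T'$. So $R_2$ has order four. It follows that $R$ is rational over $K_1$
but not over $K$.
\end{proof}

\subsection{A quadratic map}
We use an affine coordinate on $\PP^1$, with the convention
$-\infty = \infty$, and write $\phi^n$ for the $n$-th iterate of a map $\phi$.
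Part (1) of the next proposition is an elementary instance of the dynamical
cancellation studied in \cite{BMS}.

\begin{Proposition}
\label{prop:quadratic}
For every finitely generated field $K_1$ over $\QQ$, there is a rational
function $\phi \in \QQ(t)$ of degree two, with $\phi(-t) = \phi(t)$, which has
the following properties.
\begin{enumerate}
\item
If $s, t \in \PP^1(K_1)$ and $\phi^n(s) = \pm \phi^n(t)$ for some $n \geq 0$,
then $s = \pm t$.

\item
The points $0$ and $\infty$ have infinite orbits under $\phi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Cassels' theorem, we may regard $K_1$ as a subfield of $\QQ_p$ for some odd
prime $p$. Take an integer $\epsilon$ which is a quadratic non-residue modulo
$p$, and set
\[
 \phi(t) = 1 + \frac{p}{t^2 - \epsilon}.
\]
This is a fractional linear function of $t^2$, so $\phi(s) = \phi(t)$ exactly
when $s = \pm t$. We have $\vert t^2 - \epsilon \vert_p \geq 1$ for all
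$t \in \QQ_p$, and $\phi(\infty) = 1$. Therefore
\[
 \phi(\PP^1(\QQ_p)) \subseteq 1 + p\ZZ_p.
\]

(1) We use induction on $n$, the case $n = 0$ being trivial.
For $n \geq 1$, both $\phi^n(s)$ and $\phi^n(t)$ lie in $1 + p\ZZ_p$.
As $p$ is odd, the sign must be $+$. Hence
$\phi^{n-1}(s) = \pm \phi^{n-1}(t)$.

(2) Let $e$ be $0$ or $\infty$, and suppose that $\phi^{n+k}(e) = \phi^n(e)$
with $n \geq 0$ and $k \geq 1$. Then (1) gives $\phi^k(e) = \pm e = e$.
This is impossible because $e \notin 1 + p\ZZ_p$.
\end{proof}

\section{The failure of the generalized Fermat conjecture
over finitely generated fields}
Take $A$, $M$, $\alpha$, $\beta$, $\tau$, $z$, $Q$ and $K_1$ from
Proposition~\ref{prop:surface}, and then $\phi$ from
Proposition~\ref{prop:quadratic}. Set
\[
 X' = \PP^1 \times \PP^1 \times A, \qquad
 L' = \OO(1) \boxtimes \OO(1) \boxtimes M, \qquad
 \iota(s, t, R) = (s, -t, R + \tau).
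\]
The involution $\iota$ is defined over $K$ and has no fixed point.
Hence $X = X'/\langle \iota \rangle$ is a smooth geometrically integral
projective fourfold over $K$, and the quotient map $q : X' \to X$ is an \'etale
double cover.

For integers $a \geq 0$ and $c \geq 1$, define a finite endomorphism of $X'$ by
\[
 F_{a,c}(s, t, R) =
 \left( \phi^{a+c}(s),\ \phi^{a+c}(t),\ \alpha^a\beta^c(R) \right).
\]
These maps satisfy $F_{a,c} \circ F_{a',c'} = F_{a+a',c+c'}$ and
$F_{a,c}^*(L') \simeq {L'}^{\otimes 2^{a+c}}$.
Since $\phi$ is even, $\beta(\tau) = 0$ and $c \geq 1$, we also have
$F_{a,c} \circ \iota = F_{a,c}$.
So there is a finite morphism $g_{a,c} : X \to X'$ with
$F_{a,c} = g_{a,c} \circ q$. Put
\[
 f_{a,c} = q \circ g_{a,c} : X \to X \qquad\text{and}\qquad
 L = g_{0,1}^*(L').
\]
Then $L$ is ample and $f_{a,c} \circ q = q \circ F_{a,c}$.
The restriction $c \geq 1$ is essential: the map $(\phi, \phi, \alpha)$ does not
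descend to $X$. This is what prevents the argument of
Proposition~\ref{prop:fin:gen} from applying.

\begin{Lemma}
\label{lem:system}
We have $f_{a,c} \circ f_{a',c'} = f_{a+a',c+c'}$ and
$f_{a,c}^*(L) \simeq L^{\otimes 2^{a+c}}$.
\end{Lemma}

\begin{proof}
As $q$ is faithfully flat, two morphisms defined on $X$ agree as soon as their
composites with $q$ agree. The first identity thus follows from the
corresponding one for the $F_{a,c}$. In the same way,
\[
 g_{0,1} \circ f_{a,c} \circ q = F_{0,1} \circ F_{a,c}
 = F_{a,c} \circ F_{0,1} = F_{a,c} \circ g_{0,1} \circ q
\]
shows that $g_{0,1} \circ f_{a,c} = F_{a,c} \circ g_{0,1}$.
Pulling back $L'$ by both sides gives the second assertion.
\end{proof}

Let $S$ be a set of prime numbers. Define completely additive functions $a(N)$
and $c(N)$ on the positive integers by their values at a prime $\ell$:
\[
 a(\ell) = \ell, \qquad
 c(\ell) = \begin{cases}
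 1 & \text{if $\ell \in S$}, \\
 2 & \text{if $\ell \notin S$}.
 \end{cases}
\]
For $N \geq 2$ we have $c(N) \geq 1$, with equality exactly when $N \in S$.
Set
\[
 f_N = f_{a(N), c(N)} \qquad\text{and}\qquad d_N = 2^{a(N) + c(N)}.
\]
Since $2^{\ell} \geq \ell$, we have $d_N \geq N$.
By Lemma~\ref{lem:system}, $\FF = \{ f_N \}_{N \geq 2}$ is therefore a
multiplicative system polarized by $L$.

Finally, consider the curve
\[
 Z = \{ (s, s, z) \mid s \in \PP^1 \} \subseteq X'
\]
and its image $Y = q(Z)$. The curves $Z$ and
$\iota(Z) = \{ (s, -s, z + \tau) \mid s \in \PP^1 \}$ are disjoint.
Hence $Y \simeq \PP^1_K$ and $q^{-1}(Y) = Z \cup \iota(Z)$.

\begin{Theorem}
\label{thm:counterexample}
For the above $X$, $\FF$ and $Y$, the following hold.
\begin{enumerate}
\item
$Y_N(K)$ is finite for every $N \geq 2$.

\item
If $N \notin S$, then $Y_N(K)$ is empty.

\item
If $N \in S$, then $Y_N(K)$ contains the point $x_0 = q(0, 0, Q)$, and
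$h_{\FF}(x) > 0$ for all $x \in Y_N(K)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $N \geq 2$, and abbreviate $a = a(N)$ and $c = c(N)$.

\begin{Claim}
\label{claim:points}
Let $x \in Y_N(K)$, and let $\xi = (s, t, R) \in X'(\Kbar)$ be a point above $x$.
Then $c = 1$, $s = t \in \{ 0, \infty \}$, and
$\alpha^a\beta(R) \in \{ z, z + \tau \}$.
\end{Claim}

Put $R' = \alpha^a\beta^{c-1}(R)$.
The condition $f_N(x) \in Y$ means that $F_{a,c}(\xi)$ lies on
$Z \cup \iota(Z)$. Consequently,
\begin{equation}
\label{eqn:on:Y}
\tag{$*$}
 \phi^{a+c}(s) = \pm \phi^{a+c}(t) \qquad\text{and}\qquad
 \beta(R') \in \{ z, z + \tau \}.
\end{equation}
By (4) of Proposition~\ref{prop:surface}, $R'$ is rational over $K_1$ and
is not rational over $K$.

Since $x$ is $K$-rational, each $\sigma \in \Gal(\Kbar/K)$ sends $\xi$ to $\xi$
or to $\iota(\xi)$. In the first case $\sigma(R') = R'$. In the second case
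\[
 \sigma(R') = R' + \alpha^a\beta^{c-1}(\tau).
\]
If $c \geq 2$, the last term is zero because $\beta(\tau) = 0$.
Then $R'$ would be $K$-rational, a contradiction. Thus $c = 1$, and the last
term is $\alpha^a(\tau) = \tau \neq 0$.
It follows that $\xi$ and $R'$ have the same stabilizer in $\Gal(\Kbar/K)$.
So $\xi$, too, is rational over $K_1$ but not over $K$.

Because $s, t \in \PP^1(K_1)$, we obtain $t = \pm s$ from \eqref{eqn:on:Y} and
(1) of Proposition~\ref{prop:quadratic}.
Because $\xi$ is not $K$-rational, there is a $\sigma$ with
$\sigma(\xi) = \iota(\xi)$, and it satisfies $\sigma(s) = s$ and
$\sigma(t) = -t$.
On the other hand, $\sigma(s) = s$ and $t = \pm s$ imply $\sigma(t) = t$.
Hence $t = -t$, that is, $t \in \{ 0, \infty \}$, and then $s = t$.
This proves the claim.

\medskip
(1) Since $\alpha^a\beta$ is an isogeny, Claim~\ref{claim:points} leaves only
finitely many possibilities for $\xi$.

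\medskip
(2) If $N \notin S$, then $c \geq 2$, so $Y_N(K)$ is empty by
Claim~\ref{claim:points}.

\medskip
(3) By (3) of Proposition~\ref{prop:surface}, the Galois orbit of $(0, 0, Q)$
consists of this point and $(0, 0, Q + \tau) = \iota(0, 0, Q)$.
Therefore $x_0 \in X(K)$.
For $N \in S$ we have $c = 1$ and $\alpha^a\beta(Q) = \alpha^a(z) = z$, so that
\[
 F_{a,1}(0, 0, Q) = \left( \phi^{a+1}(0),\ \phi^{a+1}(0),\ z \right) \in Z.
\]
Thus $x_0 \in Y_N(K)$.

The first projection $X' \to \PP^1$ is invariant under $\iota$.
It induces a morphism $\lambda : X \to \PP^1$ with
$\lambda \circ f_N = \phi^{a+1} \circ \lambda$.
Every $x \in Y_N(K)$ has $\lambda(x) \in \{ 0, \infty \}$ by
Claim~\ref{claim:points}. By (2) of Proposition~\ref{prop:quadratic}, the orbit
of $x$ under $f_N$ is then infinite, and (1) of Lemma~\ref{lem:gap} gives
$h_{\FF}(x) > 0$.
\end{proof}

Taking for $S$ the set of all primes, we arrive at the following conclusion.

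\begin{Corollary}
Over every finitely generated field of characteristic zero, the generalized
Fermat conjecture is false. It remains false if $X$ is required to be smooth,
$Y$ to be a smooth rational curve, and $\FF$ to be multiplicative.
\end{Corollary}

\begin{Remark}
\label{rem:variants}
For $N \in S$, the point $x_0$ lies on two conjugate rational curves in $Y_N$,
namely the images of $\{ (s, s, Q) \}$ and $\{ (s, s, Q + \tau) \}$.
They are defined over $K(\sqrt{D})$, so $Y_N$ has infinitely many points over
that field. Moreover, $\bigcup_N Y_N(K)$ is finite, because the points $R$ in
Claim~\ref{claim:points} are torsion points of the finitely generated group
$A(K_1)$. Our example is therefore compatible with two weaker statements,
which we leave open. In the first, $Y_N(K')$ is assumed to be finite for every
finite extension $K'$ of $K$. In the second, the conclusion is only required
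outside a finite subset of $X(K)$ independent of $N$.
\end{Remark}

\begin{Remark}
If $X$ is a curve, the hypothesis of the conjecture forces $Y(K)$ to be finite,
and the conjecture holds by (2) of Lemma~\ref{lem:gap}.
If non-normal varieties are admitted, it already fails for a surface over $\QQ$,
obtained by pinching a point (cf. \cite{Fer}).
With new notation, let $X' = \PP^1 \times \PP^1$ over $\QQ$, let
$[n](s, t) = (s^n, t^n)$, and let $\xi$ be the closed point given by
$s^2 = -1$ and $t = 2$.
Since $[2](\xi)$ is rational, the functions whose value at $\xi$ lies in $\QQ$
form a coherent $\OO_{X'}$-subalgebra of $[2]_*\OO_{X'}$.
Its relative spectrum $X$ is a geometrically integral projective surface, and
$[2]$ factors into finite morphisms $q : X' \to X$ and $g : X \to X'$.
The map $q$ is a homeomorphism and an isomorphism away from $\xi$, and $q(\xi)$
is a rational point.
The maps $f_N = q \circ [2N+1] \circ g$ satisfy $f_N \circ q = q \circ [4N+2]$
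and $g \circ f_N = [4N+2] \circ g$. So they form a system polarized by
$g^*\OO(1,1)$, with $d_N = 4N + 2$.
Take $Y = q(\{ -1 \} \times \PP^1)$.
The equation $s^{4N+2} = -1$ holds at $\xi$ and has no rational solution, whence
$Y_N(\QQ) = \{ q(\xi) \}$ for every $N$.
The second coordinate shows that $q(\xi)$ has an infinite orbit under $f_N$,
so its height is positive.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BMS}
J. P. Bell, Y. Matsuzawa and M. Satriano,
On dynamical cancellation,
Int. Math. Res. Not. (2023), 7099--7139.

\bibitem{Cas}
J. W. S. Cassels,
An embedding theorem for fields,
Bull. Austral. Math. Soc. 14 (1976), 193--198; addendum, 479--480.

\bibitem{Fak}
N. Fakhruddin,
Questions on self maps of algebraic varieties,
J. Ramanujan Math. Soc. 18 (2003), 109--122.

\bibitem{Fal}
G. Faltings,
The general case of S. Lang's conjecture,
in: Barsotti Symposium in Algebraic Geometry,
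Academic Press, 1994, 175--182.

\bibitem{Fer}
D. Ferrand,
Conducteur, descente et pincement,
Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem{Gr}
A. Granville,
The set of exponents, for which Fermat's last theorem is true, has density one,
C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 55--60.

\bibitem{HH}
S. Harada and T. Hiranouchi,
Smallness of fundamental groups for arithmetic schemes,
J. Number Theory 129 (2009), 2702--2712.

\bibitem{HB}
D. R. Heath-Brown,
Fermat's last theorem for ``almost all'' exponents,
Bull. London Math. Soc. 17 (1985), 15--16.

\bibitem{Knapp}
A. W. Knapp,
Elliptic Curves,
Princeton University Press, 1992.

\bibitem{LN}
S. Lang and A. N\'eron,
Rational points of abelian varieties over function fields,
Amer. J. Math. 81 (1959), 95--118.

\bibitem{MoArht}
A. Moriwaki,
Arithmetic height functions over finitely generated fields,
Invent. Math. 140 (2000), 101--142.

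\bibitem{MoCan}
A. Moriwaki,
The canonical arithmetic height of subvarieties of an abelian variety over
a finitely generated field,
J. Reine Angew. Math. 530 (2001), 33--54.

\bibitem{MoFermat}
A. Moriwaki,
Arithmetic dynamics and Generalized Fermat's conjecture,
preprint (2026), arXiv:2601.08207.

\bibitem{Mum}
D. Mumford,
Abelian Varieties,
Oxford University Press, 1970.

\bibitem{Wiles}
A. Wiles,
Modular elliptic curves and Fermat's last theorem,
Ann. of Math. 141 (1995), 443--551.

\end{thebibliography}

\end{document}
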